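\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\del}{\partial}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title{A short proof of the Foth--Uribe curvature asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hilbert spaces that quantize a compact symplectic manifold form a bundle
over the compatible almost complex structures. Foth and Uribe showed that the
curvature of its $L^2$ connection is asymptotic to a Toeplitz operator. We give
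an elementary proof of their theorem under the same hypothesis. It needs no
composition formula for Fourier integral operators and no metaplectic
representation: the symbol of the curvature is found by differentiating a
quadratic polynomial twice. We obtain the estimate in operator norm, and supply
a universal constant that is missing from the original statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a compact symplectic manifold $(M,\omega)$ of dimension $2n$ and a Hermitian
line bundle $L\to M$ with a connection $\nabla$ of curvature $-i\omega$. Write
$\calJ$ for the set of almost complex structures $J$ for which
$g=\omega(\cdot,J\cdot)$ is a Riemannian metric. A quantization scheme attaches
to $J\in\calJ$ and to each large integer $N=1/\hbar$ a finite-dimensional space
of smooth sections,
\[
\calE_{J,N}\subset L^2(M,L^{\otimes N}),
\]
with orthogonal projector $\Pi_{J,N}$. For integrable $J$ one usually takes the
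holomorphic sections. A function $H$ with Hamilton field $\xi_H$ is quantized by
\begin{equation}\label{op}
\Op^N(H)=\Pi_{J,N}\Bigl(\frac1{iN}\nabla_{\xi_H}+H\Bigr)\Pi_{J,N}.
\end{equation}

The ambient $L^2$ space is formed with the measure $\omega^n/n!$ and does not
involve $J$. Hence $D=\Pi_{J,N}\circ d$ is a connection on the bundle
$\calE_N\to\calJ$ with fibers $\calE_{J,N}$. Ginzburg and Montgomery \cite{GM}
asked how its curvature behaves as $N\to\infty$, and Foth and Uribe answered in
\cite[Theorem 1.1]{FU}; see also \cite{FU2}. Their proof uses the composition
theorem for Fourier integral operators of Hermite type \cite{BG} to pass to a
linear model, which is then treated with the metaplectic representation and a
calculation in Bargmann space.

Other approaches have appeared since. Charles \cite{C1} studies the integrable
case, with half-forms, within a calculus of Fourier integral operators based on
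complex stationary phase. Ma and Zhang \cite{MZ} use superconnections and
methods of local index theory, and Ioos \cite{Io} describes the parallel
transport by composing Bergman kernels. For the schemes they consider, these
works give more than a leading term. The aim of this note is to prove the
theorem of \cite{FU}, in its original generality, without any of these tools.

\bigskip\noindent
{\bf The limit of the curvature.}
\medskip

A tangent vector to $\calJ$ at $J$ is an endomorphism $A$ of $TM$ such that
$AJ=-JA$ and $\omega(\cdot,A\cdot)$ is symmetric. Given two of them, $A$ and
$B$, let $\Upsilon^{(N)}_J(A,B)\in\text{End}(\calE_{J,N})$ be the curvature of
$D$, and put
\[
\chi_{A,B}(x)=\tr(A_xJ_xB_x).
\]

\begin{theorem}\label{Main}
Suppose that the $\Pi_{J,N}$ are the Fourier components of a Fourier integral
operator of Hermite type on the unit circle bundle $Z\subset L^*$, which has the
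symbol of the Szeg\H{o} projector and depends smoothly on $J$. Then, in operator
norm,
\begin{equation}\label{opnorm}
\norm{8i\,\Upsilon^{(N)}_J(A,B)-\Op^N(\chi_{A,B})}=O(N^{-1/2}).
\end{equation}
In particular, in the Hilbert--Schmidt norm,
\begin{equation}\label{hs}
\frac1{\dim\calE_{J,N}}\,
\norm{8i\,\Upsilon^{(N)}_J(A,B)-\Op^N(\chi_{A,B})}_2^2=O(1/N).
\end{equation}
\end{theorem}

\medskip\noindent{\bf Remarks:}
\begin{enumerate}
\item The hypothesis is that of \cite{FU}; it is written out in \S\ref{Herm}.
The conclusion of \cite{FU} is \eqref{hs}, but it is printed there without the
factor $8i$. This factor cannot be left out, since the curvature is skew-adjoint
and $\chi_{A,B}$ is real. In \S\ref{Ex} we confirm its value on the torus.
\item The factor $1/N$ in \eqref{op} is also not displayed in \cite{FU}. It has
to be understood, for otherwise $\Op^N(H)$ would not have symbol $H$, as
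Tuynman's identity \cite{Tu} shows in the K\"ahler case.
\item The hypothesis enters the proof only through the three norm estimates of
Proposition \ref{Approx}. One may replace $\calJ$ by any smooth family of
compatible structures, integrable or not.
\end{enumerate}

\medskip
Taking traces, we recover the relation found in \cite{FU} between the
determinant bundle and the K\"ahler form of $\calJ$.

\begin{corollary}\label{Det}
The curvature of $\bigwedge^{\rm top}\calE_N\to\calJ$, evaluated on $(A,B)$, is
\[
\frac1{8i}\Bigl(\frac N{2\pi}\Bigr)^n\int_M\chi_{A,B}\,\frac{\omega^n}{n!}
+O(N^{n-1/2}).
\]
\end{corollary}

\bigskip\noindent
{\bf The method.}
\medskip

The curvature is built from products $\Pi\,\delta_A\Pi\,\delta_B\Pi\,\Pi$, where
$\delta_A$ is the derivative in the direction $A$. We never compute the kernel
of a product. To leading order the kernel of $\Pi$ is a Gaussian, and varying
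the metric in a Gaussian has the same effect as differentiating it twice. So one
factor $\delta_A\Pi$ can be traded for a second-order differential operator
$K_A$. After an integration by parts, $K_A$ acts on the kernel of the other
factor, and this is a pointwise calculation.

The ingredients have a history. To leading order, $K_A$ and its adjoint are the
operators in the connection of Hitchin \cite{Hi} and of Axelrod, Della Pietra
and Witten \cite{ADW}. The curvature of that connection is computed by
elementary means in \cite{C2}, and it is compared with the $L^2$ connection in
\cite{Io}. That covariant derivatives act on Gaussian kernels as creation and
annihilation operators is familiar from \cite{MM} and \cite{C3}. The Gaussian
form of $\Pi$ is found in \cite{BU} and \cite{SZ}; we rederive the little that
we need. Our contribution is the observation that these pointwise facts give the
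curvature directly, with no product formula. From the literature we take only
the definition of Hermite operators and of the Szeg\H{o} symbol, which are
needed to state the theorem.

\section{Proof of Theorem \ref{Main}}

We fix $J$ and drop $J$ and $N$ from the notation. For sequences of operators,
$R\equiv S$ will mean $\norm{R-S}=O(N^{-1/2})$. This relation is preserved by
taking adjoints and by multiplying by bounded sequences. The forms $g$ and
$\omega$ are extended complex bilinearly, and $\hn_X=N^{-1/2}\nabla_X$.

\subsection{Preliminaries on the curvature}

We recall a standard formula.

\begin{lemma}\label{Curv}
$\Upsilon(A,B)=\Pi\,[\delta_A\Pi,\delta_B\Pi]\,\Pi$.
\end{lemma}

\begin{proof}
Work on a two-parameter family with coordinate fields $A,B$, and let
$\psi=\Pi\psi$ be a section. Then
$\delta_B\psi=(\delta_B\Pi)\psi+\Pi\,\delta_B\psi$. Also
$\Pi(\delta_A\Pi)\Pi=0$, by differentiating $\Pi^2=\Pi$. Hence
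\[
D_AD_B\psi=\Pi(\delta_A\Pi)\,\delta_B\psi+\Pi\,\delta_A\delta_B\psi
=\Pi(\delta_A\Pi)(\delta_B\Pi)\psi+\Pi\,\delta_A\delta_B\psi .
\]
Now antisymmetrize in $A$ and $B$.
\end{proof}

\subsection{Gaussian kernels}

Cover $M$ by finitely many small Darboux balls $U_\nu$, and choose functions
$\kappa_\nu\in C_0^\infty(U_\nu\times U_\nu)$ whose sum is $1$ near the diagonal
of $M\times M$. Over each ball, the Poincar\'e lemma gives a unit frame of $L$
such that $\nabla_X=X-\frac{iN}2\omega(x,X)$ on $L^{\otimes N}$. For $x,y$ in
the ball put
\[
u=\sqrt N\,(x-y),\qquad w_N(x,y)=N^n(1+|u|)^{-2n-1}.
\]
The integrals of $w_N$ in $x$ and in $y$ are bounded. So, by Schur's test, a
kernel that is $O(w_N)$ defines an operator of norm $O(1)$.

Let $F(x,y,u)$ be a Schwartz function whose support in $(x,y)$ is a compact
subset of $U_\nu\times U_\nu$. We denote by $[F]$ the operator with kernel
\[
\Bigl(\frac N{2\pi}\Bigr)^n e^{\frac{iN}2\omega(y,x)}\,
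F\bigl(x,y,\sqrt N(x-y)\bigr).
\]
Since $|x-y|=N^{-1/2}|u|$, Schur's test and the mean value theorem give
\begin{equation}\label{freeze}
\norm{[F]}=O(1),\qquad [F]\equiv0\ \text{ if $F$ vanishes for $x=y$.}
\end{equation}
The adjoint of $[F]$ is $[\,\overline{F(y,x,-u)}\,]$. For a complex vector field
$X=X(x)$, differentiating the kernel gives
\begin{equation}\label{diff}
\hn_X[F]=\bigl[\,X\cdot\del_uF-\tfrac i2\,\omega(u,X)F\,\bigr]
+N^{-1/2}\,[\,X\cdot\del_xF\,].
\end{equation}

Now let $p=p_y(u)$ be a smooth function on $TM$ that is a polynomial of bounded
degree in $u\in T_yM$. Define
\[
G(p)=\sum_\nu\,\bigl[\,\kappa_\nu(x,y)\,p_y(u)\,e^{-g_y(u,u)/4}\,\bigr],
\qquad
d_Xp=X\cdot\del_up-g(u,X^{1,0})\,p,
\]
where in $d_Xp$ everything is evaluated over the point $y$.

\begin{lemma}\label{Rules}
The sequence $G(p)$ is bounded, $fG(p)\equiv G(fp)$ for $f\in C^\infty(M)$, and
$G(p)^*\equiv G(\bar p)$ if $p$ is even in $u$. Moreover,
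\[
\hn_XG(p)\equiv G(d_Xp),\qquad \hn_X\hn_YG(p)\equiv G(d_Xd_Yp).
\]
\end{lemma}

\begin{proof}
Treat each summand separately. By \eqref{freeze}, only the amplitudes at $x=y$
need to be compared, and the first three assertions follow. For the others,
apply \eqref{diff} once or twice and discard the terms that carry a factor
$N^{-1/2}$. At $x=y$ we are left with the identity
\[
\bigl(X\cdot\del_u-\tfrac i2\omega(u,X)\bigr)\bigl(p\,e^{-g(u,u)/4}\bigr)
=(d_Xp)\,e^{-g(u,u)/4},
\]
which holds because $g(u,X)+i\omega(u,X)=g(u,X-iJX)=2g(u,X^{1,0})$.
\end{proof}

\subsection{The operators $K_A$}

At a point $y$ choose a basis $e_j$ of $T_y^{1,0}M$ with
$g(e_j,\bar e_k)=\delta_{jk}$, and write $u=\sum(z_je_j+\bar z_j\bar e_j)$. Then
$z_j=g(u,\bar e_j)$, and
\begin{equation}\label{ladder}
d_{\bar e_j}=\frac{\del}{\del\bar z_j},\qquad
d_{e_j}=\frac{\del}{\del z_j}-\bar z_j .
\end{equation}
Since $A$ exchanges $T^{1,0}M$ and $T^{0,1}M$, both of which are isotropic,
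\begin{equation}\label{q}
-\tfrac14\,\omega(u,Au)=q_A+\bar q_A,\qquad
q_A=\sum a_{jk}z_jz_k,\quad a_{jk}=a_{kj}=-\tfrac14\,\omega(e_j,Ae_k).
\end{equation}
Define $q_B$ and $b_{jk}$ in the same way, and let
$h_{A,B}=2\sum a_{jk}\bar b_{jk}$. The functions $q_A$ and $h_{A,B}$ do not
depend on the basis. By a partition of unity we can write $q_A$ as a finite sum
$\sum_l g(u,X_l)\,g(u,Y_l)$, with global vector fields $X_l,Y_l$ of type
$(0,1)$. Set
\[
K_A=\sum_l\hn_{X_l}\hn_{Y_l},\qquad G=G(1),\qquad G_A=G(q_A+\bar q_A).
\]

\begin{proposition}\label{Key}
With $K_A^*$ the formal adjoint of $K_A$,
\[
K_AG\equiv0,\qquad K_AG_B\equiv h_{A,B}\,G,\qquad
G_A\equiv K_A^*G+(K_A^*G)^*.
\]
\end{proposition}

\begin{proof}
By \eqref{ladder},
$\sum d_{X_l}d_{Y_l}=\sum a_{jk}\,\del^2/\del\bar z_j\del\bar z_k$. This
operator kills $1$ and $q_B$, and sends $\bar q_B$ to $h_{A,B}$. So the first
two relations follow from Lemma \ref{Rules}.

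Next, $\hn_X^*=-\hn_{\bar X}-N^{-1/2}\operatorname{div}\bar X$. Therefore
$K_A^*=\sum\hn_{\bar Y_l}\hn_{\bar X_l}+N^{-1/2}\hn_V+N^{-1}f$ for a fixed vector
field $V$ and function $f$. By \eqref{ladder},
$\sum d_{\bar Y_l}d_{\bar X_l}1=\bar q_A$. Lemma \ref{Rules} now gives
$K_A^*G\equiv G(\bar q_A)$ and $(K_A^*G)^*\equiv G(q_A)$, and we add these.
\end{proof}

\subsection{Hermite FIOs}\label{Herm}

We now write out the hypothesis of the theorem. Over a ball $U_\nu$, the bundle
$Z$ has coordinates $(x,\theta)$ in which a section $\psi$ of $L^{\otimes N}$
becomes the function $\psi(x)e^{iN\theta}$, and the connection form is
$\alpha=d\theta+\frac12\omega(x,dx)$. The operator
$\mathbf\Pi=\bigoplus_N\Pi_{J,N}$ on $L^2(Z)$ has kernel
$\sum_N\Pi_{J,N}(x,y)e^{iN\theta}$, where $\theta$ now denotes the difference of
the two angles. The functions
\[
s=\theta+\tfrac12\,\omega(y,x)\qquad\text{and}\qquad x-y
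\]
cut out the diagonal of $Z\times Z$, and $ds=(\alpha,-\alpha)$ along it. They
can therefore serve as phase functions in the definition of Hermite
distributions (\cite[\S3]{BG}; see also \cite[\S3.1]{BU}). By that definition,
the kernel of $\mathbf\Pi$ is smooth off the diagonal, and near the diagonal it
is a smooth function plus
\[
\int e^{i\tau s+i\eta\cdot(x-y)}\,a(x,y,s,\tau,\eta/\sqrt\tau)\,d\eta\,d\tau .
\]
Here $a$ vanishes for $\tau\le1$, is a symbol of order $0$ in $\tau$ with values
in the Schwartz functions of the last variable, and differs from a
$\tau$-independent leading term by a symbol of order $-1/2$. We may take it
supported near $s=0$. The integral in $\eta$ is a Fourier transform, and leaves
\begin{equation}\label{herm}
\int e^{i\tau s}\Bigl(\frac\tau{2\pi}\Bigr)^n
\beta\bigl(x,y,s,\tau,\sqrt\tau(x-y)\bigr)\,d\tau ,
\end{equation}
where $\beta$ is an amplitude of the same kind, with leading term
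$\beta_0(x,y,s,u)$.

The symbol of $\mathbf\Pi$ over $y$ is the invariant form of the function
$\beta_0(y,y,0,\cdot)$. The Szeg\H{o} symbol over $y$, the projector onto the
ground state, depends only on $(T_yM,\omega_y,J_y)$. It is thus the symbol for
the constant structure $J_y$ on $\bbR^{2n}$, whose projectors have the Bargmann
kernels $(N/2\pi)^ne^{\frac{iN}2\omega(y,x)}e^{-g_y(u,u)/4}$. So the assumption
on the symbol says that
\begin{equation}\label{symbol}
\beta_0(y,y,0,u)=e^{-g_y(u,u)/4}.
\end{equation}
Finally, the phase does not involve $J$. Smooth dependence on $J$ means, as in
\cite{FU}, that the amplitude and the smooth remainder can be differentiated in
$J$ within their classes. Thus $\delta_A\mathbf\Pi$ is also of the form
\eqref{herm}, with leading term $\delta_A\beta_0$.

\begin{proposition}\label{Approx}
We have $\Pi\equiv G$ and $\delta_A\Pi\equiv G_A$. For every vector field $X$,
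$\norm{\nabla_X\Pi}=O(N^{1/2})$.
\end{proposition}

\begin{proof}
We take the $N$-th Fourier coefficient in $\theta$. Smooth kernels contribute
$O(N^{-\infty})$, so it suffices to consider \eqref{herm} for
$(x,y)\in\operatorname{supp}\kappa_\nu$. Write its integrand as
$e^{i\tau s}c(s,\tau)$, and let
$\hat c(\sigma,\tau)=\frac1{2\pi}\int e^{-i\sigma s}c(s,\tau)\,ds$. The Fourier
coefficient is
\[
e^{\frac{iN}2\omega(y,x)}\int\hat c(N-\tau,\tau)\,d\tau .
\]
We compare the integral with $\int\hat c(N-\tau,N)\,d\tau=c(0,N)$. Since
$\hat c$ decreases rapidly in $\sigma$ and grows polynomially in $\tau$, the
range $|\tau-N|>N/2$ contributes $O(N^{-\infty})$ to both. In the remaining
range the symbol estimates give
$|\del_\tau\hat c(\sigma,\tau)|\le CN^{-1}w_N\,(1+|\sigma|)^{-3}$. So the two
integrals differ by $O(N^{-1}w_N)$, and
\begin{equation}\label{kernel}
\Pi(x,y)=\Bigl(\frac N{2\pi}\Bigr)^ne^{\frac{iN}2\omega(y,x)}\,
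\beta_0(x,y,0,u)+O(N^{-1/2}w_N).
\end{equation}
Multiply by $\kappa_\nu$ and sum over $\nu$. Schur's test, \eqref{freeze} and
\eqref{symbol} yield $\Pi\equiv G$. The same argument applies to
$\delta_A\mathbf\Pi$ and yields $\delta_A\Pi\equiv G_A$, because by \eqref{q}
\[
\delta_A\,e^{-g(u,u)/4}=(q_A+\bar q_A)\,e^{-g(u,u)/4}.
\]

On $Z$, $\nabla_X$ is the vector field $X-\frac12\omega(x,X)\del_\theta$, which
sends $s$ to $-\frac12\omega(x-y,X)$. Applied to \eqref{herm}, it therefore
produces an integral of the same form with an amplitude of order $1/2$. The
estimate above then shows that the kernel of $\nabla_X\Pi$ is
$O(N^{1/2}w_N)$.
\end{proof}

\subsection{The end of the proof}

By Proposition \ref{Approx} we have $\Pi\equiv G\equiv G^*$. Using Proposition
\ref{Key} and integrating by parts, which is legitimate as all kernels are
smooth, we get
\begin{align*}
\Pi\,\delta_A\Pi\,\delta_B\Pi\,\Pi
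&\equiv G^*\bigl(K_A^*G+(K_A^*G)^*\bigr)\,G_B\,G\\
&=(K_AG)^*\,G\,G_B\,G+G^*G^*\,(K_AG_B)\,G
\ \equiv\ \Pi\,h_{A,B}\,\Pi .
\end{align*}
By Lemma \ref{Curv}, $\Upsilon(A,B)\equiv\Pi\,(h_{A,B}-h_{B,A})\,\Pi$.

To identify the symbol, note that $\omega(e_j,\bar e_k)=i\delta_{jk}$. Thus
\eqref{q} says $Ae_k=4i\sum_ja_{jk}\bar e_j$, and likewise
$B\bar e_k=-4i\sum_j\bar b_{jk}e_j$. The trace of $AJB$ on $T^{0,1}M$ is
therefore $16i\sum a_{jk}\bar b_{jk}=8i\,h_{A,B}$. Its trace on $T^{1,0}M$ is
the complex conjugate, $-8i\,h_{B,A}$. Hence
\[
\chi_{A,B}=8i\,(h_{A,B}-h_{B,A}),\qquad
8i\,\Upsilon(A,B)\equiv\Pi\,\chi_{A,B}\,\Pi\equiv\Op^N(\chi_{A,B}),
\]
where the last step is the bound on $\nabla_X\Pi$ in Proposition \ref{Approx}.
This is \eqref{opnorm}. It implies \eqref{hs}, since
$\norm R_2^2\le\norm R^2\dim\calE_{J,N}$ for every operator $R$ on
$\calE_{J,N}$. \qed

\medskip
For Corollary \ref{Det}, take the trace of
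$8i\,\Upsilon(A,B)\equiv\Pi\,\chi_{A,B}\,\Pi$. By \eqref{kernel},
$\Pi(x,x)=(N/2\pi)^n+O(N^{n-1/2})$, and in particular
$\dim\calE_{J,N}=O(N^n)$.

\section{Example: the torus}\label{Ex}

We check the constant $8i$ against a well-known exact calculation
(cf.\ \cite{ASZ}). Let $M=(\bbR/2\pi\bbZ)\times(\bbR/\bbZ)$ with
$\omega=dx\wedge dy$. Sections of $L^{\otimes N}$ are functions that are
periodic in $x$ and satisfy $\psi(x,y+1)=e^{-iNx}\psi(x,y)$, and
$\nabla=d+iNy\,dx$. For $\zeta=\zeta_1+i\zeta_2$ with $\zeta_2>0$, the complex
structure
\[
J(\zeta)=\frac1{\zeta_2}
\begin{pmatrix}-\zeta_1&-|\zeta|^2\\1&\zeta_1\end{pmatrix}
\]
has $T^{0,1}M$ spanned by $\del_y-\zeta\del_x$. A basis of holomorphic sections
is
\[
\psi_k=\sum_{m\in k+N\bbZ}e^{imx}\,e^{\frac i2N\zeta(y+m/N)^2},
\qquad k=1,\dots,N.
\]
These are holomorphic in $\zeta$, involve disjoint sets of frequencies in $x$,
and have $\norm{\psi_k}^2=\text{const}\cdot\zeta_2^{-1/2}$. Consequently
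\[
D\psi_k=\bigl(\del\log\zeta_2^{-1/2}\bigr)\psi_k
=\frac{i\,d\zeta}{4\zeta_2}\,\psi_k,
\qquad
\Upsilon=\frac{i}{4\zeta_2^2}\,d\zeta_1\wedge d\zeta_2 .
\]
At $\zeta=i$, with $A=\del J/\del\zeta_1$ and $B=\del J/\del\zeta_2$, one finds
$AJB=-I$. So $\chi_{A,B}=-2$, while $\Upsilon(A,B)=i/4$. Thus
$8i\,\Upsilon(A,B)=\Op^N(\chi_{A,B})$ for every $N$.

\appendix
\section{Notation Index}

\begin{itemize}
\item $R\equiv S$: the estimate $\norm{R-S}=O(N^{-1/2})$.
\item $\delta_A$: the derivative with respect to $J$ in the direction $A$.
\item $\hn_X=N^{-1/2}\nabla_X$, and $u=\sqrt N(x-y)$.
\item $G(p)$: the operator whose kernel is $p$ times a Gaussian.
\item $d_X$: the action of $\hn_X$ on the polynomial $p$.
\item $q_A=\sum a_{jk}z_jz_k$: the complex quadratic part of
$-\frac14\omega(u,Au)$.
\item $G$, $G_A$: the explicit approximations to $\Pi$ and $\delta_A\Pi$.
\item $K_A$: the second-order operator attached to $q_A$.
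\item $h_{A,B}=2\sum a_{jk}\bar b_{jk}$.
\end{itemize}

\begin{thebibliography}{ADW}

\bibitem[ADW]{ADW} S. Axelrod, S. Della Pietra and E. Witten, \emph{Geometric
quantization of Chern--Simons gauge theory}, J. Differential Geom. 33 (1991),
787--902.

\bibitem[ASZ]{ASZ} J. Avron, R. Seiler and P. Zograf, \emph{Viscosity of quantum
Hall fluids}, Phys. Rev. Lett. 75 (1995), 697--700.

\bibitem[BG]{BG} L. Boutet de Monvel and V. Guillemin, \emph{The spectral theory
of Toeplitz operators}, Ann. of Math. Studies 99, Princeton University Press,
1981.

\bibitem[BU]{BU} D. Borthwick and A. Uribe, \emph{Nearly K\"ahlerian embeddings
of symplectic manifolds}, Asian J. Math. 4 (2000), 599--620;
arXiv:math/9812041.

\bibitem[C1]{C1} L. Charles, \emph{Semi-classical properties of geometric
quantization with metaplectic correction}, Comm. Math. Phys. 270 (2007),
445--480; arXiv:math/0602168.

\bibitem[C2]{C2} L. Charles, \emph{Asymptotic properties of the quantum
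representations of the mapping class group}, Trans. Amer. Math. Soc. 368 (2016);
arXiv:1005.3452.

\bibitem[C3]{C3} L. Charles, \emph{Landau levels on a compact manifold},
Ann. H. Lebesgue 7 (2024); arXiv:2012.14190.

\bibitem[FU]{FU} T. Foth and A. Uribe, \emph{Remarks on the naturality of
quantization}, arXiv:math/0410016 (2004).

\bibitem[FU2]{FU2} T. Foth and A. Uribe, \emph{The manifold of compatible almost
complex structures and geometric quantization}, Comm. Math. Phys. 274 (2007),
357--379.

\bibitem[GM]{GM} V. Ginzburg and R. Montgomery, \emph{Geometric quantization and
no-go theorems}, Banach Center Publ. 51 (2000); arXiv:dg-ga/9703010.

\bibitem[Hi]{Hi} N. Hitchin, \emph{Flat connections and geometric quantization},
Comm. Math. Phys. 131 (1990), 347--380.

\bibitem[Io]{Io} L. Ioos, \emph{Geometric quantization of symplectic maps and
Witten's asymptotic conjecture}, Adv. Math. 387 (2021); arXiv:1810.03589.

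\bibitem[MM]{MM} X. Ma and G. Marinescu, \emph{Toeplitz operators on symplectic
manifolds}, J. Geom. Anal. 18 (2008), 565--611.

\bibitem[MZ]{MZ} X. Ma and W. Zhang, \emph{Superconnection and family Bergman
kernels}, C. R. Math. Acad. Sci. Paris 344 (2007), 41--44, arXiv:math/0607404;
full version in Math. Ann. 386 (2023).

\bibitem[SZ]{SZ} B. Shiffman and S. Zelditch, \emph{Asymptotics of almost
holomorphic sections of ample line bundles on symplectic manifolds}, J. Reine
Angew. Math. 544 (2002), 181--222.

\bibitem[Tu]{Tu} G. M. Tuynman, \emph{Quantization: towards a comparison between
methods}, J. Math. Phys. 28 (1987), 2829--2840.

\end{thebibliography}

\end{document}
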